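\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\Ds}{D^{\mathrm{sub}}}
\newcommand{\Dq}{D^{\mathrm{quo}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\numberwithin{equation}{section}

\begin{document}
\title{Homological embeddings via reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

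\begin{abstract}
Marks showed that the weakly homological embeddings $mod(B)\ra mod(A)$, for $A$ a preprojective algebra of Dynkin type, are parametrised by the Weyl group, and that $B$ is always Morita equivalent to a product of preprojective algebras. We give a short proof that uses only linear algebra and basic properties of the length function. Each embedding is obtained explicitly, by applying reflection functors to the modules supported on a subdiagram. The classification of the homological embeddings follows as well.
\end{abstract}
\maketitle

\section{Introduction}
A fully faithful exact functor $mod(B)\ra mod(A)$ between the module categories of two finite dimensional algebras is called weakly homological if it preserves $Ext^1$, and homological if it preserves all Ext-groups. For a preprojective algebra $A$ of Dynkin type, both kinds of embeddings were classified by Marks in \cite{Ma}. The aim of this article is to give an elementary proof of that classification.

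Although $A$ is usually wild, much of its representation theory is controlled by the Weyl group, whose elements $w$ index certain ideals $I_w$ of $A$ (see \cite{BIRS,Mi}). The main theorem of \cite{Ma} is the following, where we have made the element $v$ explicit.\\

\noindent\textbf{Theorem A} (Theorem \ref{main})

\noindent\textit{For a preprojective algebra $A=A_Q$ of Dynkin type, the equivalence classes of weakly homological embeddings $mod(B)\ra mod(A)$ are in bijection with the elements of the Weyl group $W_Q$. For the class belonging to $w$, the algebra $B$ is Morita equivalent to $A/I_v$, where $v$ is the longest element of the subgroup generated by those $s_j$ with $l(ws_j)>l(w)$. Here $l(wv)=l(w)+l(v)$, the ideal $I_v$ is idempotent, and $A/I_v$ is a product of preprojective algebras of Dynkin type.}\\

The proof in \cite{Ma} combines the $\tau$-tilting classification of torsion classes \cite{AIR,Mi}, the correspondence between torsion classes and wide subcategories \cite{MS}, the theory of ring epimorphisms, and equivalences coming from tilting theory \cite{BKT}. Later descriptions of these wide subcategories, by semibricks \cite{As} or by stability and shards \cite{Th,Mi2}, also build on $\tau$-tilting theory. Our proof needs none of these results. We define a torsion class $\Tcal_w$ and a torsion-free class $\Fcal_w$ by inequalities on dimension vectors, and a dimension count shows that reflection functors identify them. Given an embedding, we take a longest $w$ such that $\Tcal_w$ contains its image, and we move the image into $\Fcal_w$. Maximality then forces it to consist of all the modules supported on a subdiagram.

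Since this gives $B$ explicitly, the second classification in \cite{Ma} reduces to comparing the dimensions of two algebras. Neither periodicity nor the Tachikawa conjecture is required.\\

\noindent\textbf{Theorem B} (Theorem \ref{second})

\noindent\textit{A preprojective algebra $A$ of Dynkin type admits homological embeddings $mod(B)\ra mod(A)$ other than zero and equivalences only in type $\Acal_n$ with $n\ge 2$. In that case there are exactly two equivalence classes of them. They belong to $s_{n-1}(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})$ and to $s_n(s_{n-1}s_n)\cdots(s_2s_3\cdots s_n)$, and for both of them $B$ is Morita equivalent to the ground field.}\\

Our tools have known sources. The reflection functors and Lemma \ref{reflect} are taken from Baumann and Kamnitzer \cite[Section 2.2]{BK}. Numerical descriptions of torsion classes appear in \cite{BKT} and \cite{DST}. Lemma \ref{count} is a variant of the fact that reflection functors preserve semistability, due to Sekiya and Yamaura \cite{SY} (see also \cite[Theorem 5.17]{BKT} and \cite{Th}), and Proposition \ref{equiv} is a numerical form of equivalences in \cite[Section 5]{BKT}. We prove all three statements directly. Identifying a wide subcategory inside a torsion-free class is the strategy of \cite{Ma} and \cite{As}, and Hara and Wemyss \cite{HW} use a maximal sequence of mutations in a derived category to move semibricks to simple objects. Our contribution is the direct argument of Section 4, which yields the bijection and the algebra $B$ at the same time.\\

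The article is organised as follows. Section 2 contains the notation. In Section 3, we construct the equivalences $\Fcal_w\ra\Tcal_w$. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{Notation}
Algebras and modules are finite dimensional over an algebraically closed field $\Kbb$, and $mod(A)$ is the category of left $A$-modules. Subcategories are full and closed under isomorphisms. A subcategory closed under extensions is a \textbf{torsion class} if it is also closed under quotients, a \textbf{torsion-free class} if it is also closed under submodules, and \textbf{wide} if it is also closed under kernels and cokernels. We write $add(X)$ for the summands and $gen(X)$ for the quotients of finite direct sums of copies of $X$.

A fully faithful exact functor $F:mod(B)\ra mod(A)$ is a \textbf{weakly homological embedding} if it induces isomorphisms on $Ext^1$, and a \textbf{homological embedding} if it induces isomorphisms on all $Ext^i$. Its essential image $Im(F)$ is then wide. Two embeddings $F$ and $F'$ are \textbf{equivalent} if $F\cong F'G$ for an equivalence $G$, that is, if $Im(F)=Im(F')$. An equivalence between extension-closed subcategories of $mod(A)$ is called \textbf{exact} if both it and its quasi-inverse preserve short exact sequences. Such an equivalence induces isomorphisms on $Ext^1_A$.

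From now on, $Q$ is a quiver of type ADE with vertex set $Q_0$, and $A=A_Q$ is its \textbf{preprojective algebra}. Thus $A$ is the path algebra of the double quiver modulo the relations $\rho_i=e_i\sum_{a\in Q_1}(aa^*-a^*a)e_i$ for $i\in Q_0$. We write $M_i=e_iM$, and $\alpha_i$ for the dimension vector of the simple module $S_i$. For $J\subseteq Q_0$, let
$$e_J=\sum_{j\in J}e_j\qquad\text{and}\qquad A_J=A/A(1-e_J)A.$$
The algebra $A_J$ is the product of the preprojective algebras of the components of the full subquiver on $J$. We view $mod(A_J)$ as the extension-closed subcategory of $mod(A)$ formed by the modules all of whose composition factors are among the $S_j$ with $j\in J$.

The \textbf{Weyl group} $W_Q$, with length function $l$, acts on $\mathbb{Z}^{Q_0}$. The generator $s_i$ replaces the coordinate $d_i$ of a vector $d$ by $\sum_j d_j-d_i$, where $j$ runs through the neighbours of $i$. We write $d\ge 0$ if all coordinates of $d$ are non-negative. We use the following standard facts \cite[Chapter 1]{Hu}.
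\begin{enumerate}
\item[(W1)] We have $w\alpha_i\ge 0$ if and only if $l(ws_i)>l(w)$.
\item[(W2)] For each $j\in J$, the longest element $w_J$ of $\langle s_k\mid k\in J\rangle$ has a reduced expression in these generators that starts with $s_j$.
\item[(W3)] If $l(ws_j)>l(w)$ for all $j\in J$, then $l(ww_J)=l(w)+l(w_J)$. If $l(s_jw)<l(w)$ for all $j\in J$, then $w=w_Jw'$ with $l(w)=l(w_J)+l(w')$.
\end{enumerate}
Finally, we recall the ideals in the statement of Theorem A. One sets $I_i=A(1-e_i)A$ and $I_w=I_{i_1}\cdots I_{i_p}$ for a reduced expression $w=s_{i_1}\cdots s_{i_p}$. This does not depend on the expression (see \cite[Theorem III.1.9]{BIRS} and \cite[Section 2]{Mi}).

\section{Reflection functors and torsion classes}
Fix a vertex $i$. For a module $M$, let $\widetilde M$ be the direct sum of the $M_j$ over the neighbours $j$ of $i$. The arrows at $i$ give maps
$$M_i\xrightarrow{\ \out\ }\widetilde M\xrightarrow{\ \inn\ }M_i,$$
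where we put signs into $\inn$ so that the relation $\rho_i$ reads $\inn\circ\out=0$. The other relations involve these two maps only through the endomorphism $\varphi=\out\circ\inn$ of $\widetilde M$. Hence we obtain new modules $R_iM$ and $R_i'M$, functorially in $M$, by replacing the factorisation $\widetilde M\ra M_i\ra\widetilde M$ of $\varphi$ with
$$\widetilde M\twoheadrightarrow coker(\out)\ra\widetilde M\qquad\text{and}\qquad \widetilde M\ra ker(\inn)\hookrightarrow\widetilde M,$$
respectively. Note that $M$ has no submodule $S_i$ precisely when $\out$ is injective, and no quotient $S_i$ precisely when $\inn$ is surjective.

\begin{lemma}\label{reflect}
The functor $R_i$ is an exact equivalence from the modules without submodule $S_i$ to the modules without quotient $S_i$, with quasi-inverse $R_i'$. On these subcategories, both functors act on dimension vectors by $s_i$.
\end{lemma}

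\begin{proof}
Let $M$ have no submodule $S_i$ and put $N=R_iM$, or let $N$ have no quotient $S_i$ and put $M=R_i'N$. In both cases, $M$ and $N$ agree away from $i$, they have the same $\varphi$, and there is a natural exact sequence
\begin{equation}\label{seq}
0\ra M_i\xrightarrow{\ \out\ }\widetilde M=\widetilde N\xrightarrow{\ \inn\ }N_i\ra 0.
\end{equation}
So each of $M$ and $N$ is recovered from the other, and $\dv N=s_i\,\dv M$. Exactness follows by applying the $3\times 3$ lemma to \eqref{seq}.
\end{proof}

Let $\Ds(M)$ and $\Dq(M)$ be the sets of dimension vectors of the submodules and of the quotients of $M$, and let $\Nbb=\{0,1,2,\dots\}$.

\begin{lemma}\label{count}
If $M$ has no submodule $S_i$ and $N=R_iM$, then
$$s_i\Ds(M)+\Nbb\alpha_i=\Ds(N)+\Nbb\alpha_i\qquad\text{and}\qquad \Dq(M)+\Nbb\alpha_i=s_i\Dq(N)+\Nbb\alpha_i.$$
\end{lemma}

\begin{proof}
By \eqref{seq}, we may regard $M_i$ as a subspace of $\widetilde M$ and $N_i$ as the corresponding quotient. Consider the families $U$ of subspaces $U_j\subseteq M_j$, for $j\ne i$, that are stable under the arrows not incident with $i$ and satisfy $\varphi(\widetilde U)\subseteq\widetilde U$. Every submodule of $M$ or of $N$ restricts to such a family. Conversely, $U$ has a largest extension $U^M$ to a submodule of $M$, with $M_i\cap\widetilde U$ at vertex $i$. It has a smallest extension $U^N$ to a submodule of $N$, with $\widetilde U/(M_i\cap\widetilde U)$ at vertex $i$. Thus $\dv U^N=s_i\,\dv U^M$. Since $s_i\alpha_i=-\alpha_i$, both sides of the first equation are the union over all $U$ of the sets $\dv U^N+\Nbb\alpha_i$. The second equation is the image of the first under $d\mapsto\dv M-s_id$.
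\end{proof}

For $w$ in $W_Q$, define subcategories of $mod(A)$ by
$$\Tcal_w=\{M\mid w^{-1}d\ge 0\text{ for all }d\in\Dq(M)\},\qquad \Fcal_w=\{M\mid wd\ge 0\text{ for all }d\in\Ds(M)\}.$$
A quotient of an extension is an extension of quotients, so $\Tcal_w$ is a torsion class. Dually, $\Fcal_w$ is a torsion-free class. We have $\Tcal_1=\Fcal_1=mod(A)$ and, by (W1),
\begin{equation}\label{simples}
S_i\in\Tcal_w\iff l(s_iw)>l(w),\qquad S_i\in\Fcal_w\iff l(ws_i)>l(w).
\end{equation}
By \eqref{simples} and the dimension formula in Lemma \ref{reflect}, $\Tcal_{s_i}$ consists of the modules without quotient $S_i$, and $\Fcal_{s_i}$ of those without submodule $S_i$.

For each $w$, fix a reduced expression $w=s_{i_1}\cdots s_{i_p}$ and put $R_w=R_{i_1}\cdots R_{i_p}$ and $R_w'=R'_{i_p}\cdots R'_{i_1}$.

\begin{proposition}\label{equiv}
If $l(wu)=l(w)+l(u)$, then $R_w$ restricts to an exact equivalence $\Fcal_w\cap\Tcal_u\ra\Tcal_{wu}$ with quasi-inverse $R_w'$. In particular, $R_w:\Fcal_w\ra\Tcal_w$ is an exact equivalence.
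\end{proposition}

\begin{proof}
Suppose that $l(ys_i)>l(y)$ and $l(s_ix)>l(x)$. We claim that $R_i$ restricts to an exact equivalence
$$\Fcal_{ys_i}\cap\Tcal_x\longrightarrow\Fcal_y\cap\Tcal_{s_ix}.$$
By \eqref{simples}, the modules on the left have no submodule $S_i$ and those on the right have no quotient $S_i$, so Lemma \ref{reflect} applies. Let $M$ have no submodule $S_i$. As $y\alpha_i\ge 0$, the map $y$ is non-negative on a set $D$ if and only if it is so on $D+\Nbb\alpha_i$. Hence the first equation of Lemma \ref{count} shows that $M\in\Fcal_{ys_i}$ if and only if $R_iM\in\Fcal_y$. As $x^{-1}\alpha_i\ge 0$, the second equation shows in the same way that $M\in\Tcal_x$ if and only if $R_iM\in\Tcal_{s_ix}$. This proves the claim.

Now use the claim for $i=i_p,\dots,i_1$ in turn, starting from $\Fcal_w\cap\Tcal_u$ and ending at $\Fcal_1\cap\Tcal_{wu}$.
\end{proof}

\begin{lemma}\label{distinct}
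If $\Tcal_w=\Tcal_x$, then $w=x$.
\end{lemma}

\begin{proof}
Write $w=yw'$ and $x=yx'$, with lengths adding and $y$ as long as possible. Applying $R_y'$ gives $\Fcal_y\cap\Tcal_{w'}=\Fcal_y\cap\Tcal_{x'}$. If $x'\ne 1$, choose $j$ with $l(s_jx')<l(x')$. Then $l(ys_j)>l(y)$, and $l(s_jw')>l(w')$ by the choice of $y$. By \eqref{simples}, $S_j$ lies in $\Fcal_y\cap\Tcal_{w'}$ but not in $\Tcal_{x'}$, a contradiction. So $x'=1$ and, by symmetry, $w'=1$.
\end{proof}

\section{The weakly homological embeddings}
For $w$ in $W_Q$, put $J(w)=\{j\in Q_0\mid l(ws_j)>l(w)\}$. By \eqref{simples}, the simple modules in $\Fcal_w$ are the $S_j$ with $j\in J(w)$. Hence $mod(A_{J(w)})$ is an extension-closed subcategory of $\Fcal_w$. By Proposition \ref{equiv}, the restriction of $R_w$ is a weakly homological embedding
$$F_w:mod(A_{J(w)})\ra mod(A)$$
with image in $\Tcal_w$. The following theorem contains Theorem A.

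\begin{theorem}\label{main}
Let $A=A_Q$ be a preprojective algebra of Dynkin type.
\begin{enumerate}
\item Every weakly homological embedding $F:mod(B)\ra mod(A)$ is equivalent to $F_w$ for some $w$ in $W_Q$. In this case, $B$ is Morita equivalent to $A_{J(w)}$.
\item The smallest torsion class containing $Im(F_w)$ is $\Tcal_w$. Hence the $F_w$ are pairwise non-equivalent.
\item The element $v=w_{J(w)}$ satisfies $l(wv)=l(w)+l(v)$ and $I_v=A(1-e_{J(w)})A$. Hence $I_v$ is idempotent, and $A/I_v=A_{J(w)}$ is a product of preprojective algebras of Dynkin type.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $w$ of maximal length with $Im(F)\subseteq\Tcal_w$, which is possible since $\Tcal_1=mod(A)$. Put $J=J(w)$. By Proposition \ref{equiv}, $G=R_w'F$ is again a weakly homological embedding, so $\Vcal=Im(G)$ is a wide subcategory of $mod(A)$, and it is contained in $\Fcal_w$.

Let $j\in J$. If $\Vcal$ were contained in $\Tcal_{s_j}$, then Proposition \ref{equiv} would give $Im(F)\subseteq\Tcal_{ws_j}$, contrary to the choice of $w$. So there is a surjection $X_j\ra S_j$ with $X_j$ in $\Vcal$.

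Now let $Y$ be a non-zero module in $\Vcal$ and take a simple submodule. As $Y$ lies in $\Fcal_w$, this submodule is some $S_j$ with $j\in J$. It is the image of the map $X_j\ra S_j\ra Y$, so $S_j$ and $Y/S_j$ belong to $\Vcal$. By induction on the dimension, all composition factors of $Y$ belong to $\Vcal$ and are indexed by $J$. Taking $Y=X_j$ shows that $\Vcal$ contains every $S_j$ with $j\in J$. Since $\Vcal$ is closed under extensions, $\Vcal=mod(A_J)$. Thus $G$ is an equivalence $mod(B)\ra mod(A_J)$, and $F\cong F_wG$.

(2) Let $\Tcal$ be a torsion class containing $Im(F_w)$, and let $M$ be a non-zero module in $\Tcal_w$. The module $R_w'M$ in $\Fcal_w$ has a submodule $S_j$ with $j\in J(w)$, so there is a non-zero map $F_w(S_j)\ra M$. Its image lies in $\Tcal$. Its cokernel lies in $\Tcal_w$ and hence, by induction on the dimension, in $\Tcal$. So $M$ lies in $\Tcal$. The second assertion now follows from Lemma \ref{distinct}.

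(3) Put $J=J(w)$. The length formula is (W3). The idempotent $1-e_J$ lies in $I_j$ for all $j\in J$, and therefore in $I_v$. Conversely, for $j\in J$ we have $I_jI_v=I_v$, by (W2) and $I_j^2=I_j$. So the module $I_v$ has no quotient $S_j$ with $j\in J$. This forces the $A_J$-module $I_v/A(1-e_J)I_v$ to be zero, whence $I_v\subseteq A(1-e_J)A$.
\end{proof}

\begin{example}
In type $\Acal_2$, we have $J(s_1)=J(s_2s_1)=\{2\}$. The functor $R_1$ sends $S_2$ to $Ae_2$, and $R_2$ sends $Ae_2$ to $S_1$. So $s_1$ and $s_2s_1$ give the wide subcategories $add(Ae_2)$ and $add(S_1)$. Symmetrically, $s_2$ and $s_1s_2$ give $add(Ae_1)$ and $add(S_2)$. The identity gives $mod(A)$ and the longest element gives zero.
\end{example}

\begin{remark}
Our bijection is the same as the one in \cite{Ma}, although no proof here depends on this. There, $w$ is sent to the wide subcategory that generates the torsion class $gen(I_w)$ (see \cite{MS}), so we have to check that $\Tcal_w=gen(I_w)$.

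Let $M\in\Tcal_x$ and $l(s_ix)>l(x)$. Then $R_iM=R_i(M/ker(\out))$ lies in $\Tcal_{s_ix}$ by Proposition \ref{equiv}. So does $I_iM$, being the image of the map $R_iM\ra M$ induced by $\inn$. By induction, $I_w\in\Tcal_w$, that is, $gen(I_w)\subseteq\Tcal_w$. Mizuno \cite{Mi} proved that $w\mapsto gen(I_w)$ is a bijection from $W_Q$ to the set of all torsion classes. By Lemma \ref{distinct}, $gen(I_w)\mapsto\Tcal_w$ is therefore a permutation of this finite set. It sends each class to one containing it, so it is the identity.
\end{remark}

\section{The homological embeddings}
In this section, we need one further published result. For all $A$-modules $X$ and $Y$, the spaces $Ext^1_A(X,Y)$ and $Ext^1_A(Y,X)$ have the same dimension, by \cite[Lemma 1]{CB}. In type $\Acal_n$, we number the vertices $1,\dots,n$ along the diagram.

\begin{theorem}\label{second}
Let $F:mod(B)\ra mod(A)$ be a non-zero homological embedding that is not an equivalence. Then $Q$ has type $\Acal_n$ with $n\ge 2$, the algebra $B$ is Morita equivalent to $\Kbb$, and $F$ is equivalent to $F_w$ with
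$$w=s_{n-1}(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})\qquad\text{or}\qquad w=s_n(s_{n-1}s_n)\cdots(s_2s_3\cdots s_n).$$
Conversely, both of these elements give homological embeddings.
\end{theorem}

\begin{proof}
Let $X=F(B)$, and take an exact sequence $0\ra\Omega X\ra P\ra X\ra 0$ with $P$ projective. We have $Ext^1_A(\Omega X,X)\cong Ext_A^2(X,X)\cong Ext^2_B(B,B)=0$. Hence $Ext_A^1(X,\Omega X)=0$, and $X$ is projective. So $add(X)=add(Ae_J)$ for some non-empty $J\subseteq Q_0$.

Let $F$ be equivalent to $F_w$. The category $gen(Ae_J)$ consists of the modules with no quotient $S_k$ for $k\notin J$, and it is the smallest torsion class containing $Im(F)$. By Theorem \ref{main}(2), it equals $\Tcal_w$. Put $u=w_{Q_0\setminus J}$. By \eqref{simples} and (W3), $w=uw'$ with lengths adding. Proposition \ref{equiv} and \eqref{simples} now give
$$\Tcal_w\subseteq\Tcal_u\subseteq gen(Ae_J)=\Tcal_w.$$
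So $w=u$ by Lemma \ref{distinct}, and $J(w)=J$. Moreover, $J\ne Q_0$, as $F_1$ is the identity functor.

Both $F_w(A_J)$ and $Ae_J$ are basic projective generators of $Im(F)$, so the algebras $A_J$ and $e_JAe_J$ are isomorphic. By dimension, the natural surjection $e_JAe_J\ra A_J$ is bijective. In other words,
\begin{equation}\label{paths}
\text{every path from $J$ to $J$ that visits a vertex outside $J$ is zero in $A$.}
\end{equation}

The ideal of relations is spanned by the elements $p\rho_kq$, for paths $p$ and $q$, and every path occurring in such an element contains a $2$-cycle. Choose a vertex $i\in J$ with a neighbour $k\notin J$. By \eqref{paths}, the $2$-cycle $i\ra k\ra i$ is a multiple of $\rho_i$, so $k$ is the only neighbour of $i$. The shortest path from $i$ to another vertex of $J$ would pass through $k$ and be non-zero in $A$. Hence $J=\{i\}$, and $B$ is Morita equivalent to $A_J=\Kbb$.

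Suppose that $Q$ has a branch vertex $b$, and let $c$ and $c'$ be its two neighbours pointing away from $i$. Let $p_c$ and $p_{c'}$ be the shortest cycles at $i$ through $c$ and $c'$. Each of them contains just one $2$-cycle, which is based at $b$. So exactly one of the elements $p\rho_kq$ involves $p_c$ or $p_{c'}$, and it involves both. Thus $p_c$ is non-zero in $A$, contradicting \eqref{paths}. It follows that $Q$ has type $\Acal_n$ with $n\ge 2$ and $i\in\{1,n\}$. The two expressions in the theorem are the usual ones for $w_{Q_0\setminus\{n\}}$ and $w_{Q_0\setminus\{1\}}$.

Conversely, let $Q$ have type $\Acal_n$ with $n\ge 2$. Every non-trivial cycle at vertex $1$ contains a subpath $k\ra k+1\ra k$. This subpath is zero if $k=1$ and equals $\pm(k\ra k-1\ra k)$ otherwise. Repeating this substitution shows that $e_1Ae_1=\Kbb$, and likewise $e_nAe_n=\Kbb$. For $i\in\{1,n\}$, the functor $Ae_i\otimes_{\Kbb}-:mod(\Kbb)\ra mod(A)$ is therefore fully faithful. It is homological because $Ae_i$ is projective. By the first part of the proof, it belongs to $w_{Q_0\setminus\{i\}}$.
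\end{proof}

\end{document}
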